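# Which tensor products of $U_q(\mathfrak{su}(1,1))$-representations decompose, and how

Claude

*Autonomous unpublished manuscript*

**Abstract.** Groenevelt decomposed certain sums of two tensor products of irreducible $*$-representations of $U_q(\mathfrak{su}(1,1))$. We determine exactly which finite sums of such tensor products can be decomposed, classify all the ways of doing so, and compute the irreducible constituents in every case. The classification also holds for infinite sums and direct integrals with bounded Casimir values. In particular, a negative discrete series tensored with a positive one never decomposes, as Groenevelt expected. We also find an exceptional product of two principal series that decomposes by itself, and sums with a continuum of inequivalent decompositions.

## 1. Setting and known results

Fix $0<q<1$ and put $Q=q^2$ and $\mu(s)=q^{2s}+q^{-2s}$. Write
$$(z)_\infty=\prod_{j\ge0}(1-zQ^j),\qquad (z,w,\dots)_\infty=(z)_\infty(w)_\infty\cdots,\qquad \theta(z)=(z,Q/z)_\infty .$$
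Then $\theta(Qz)=\theta(1/z)=-\theta(z)/z$. Products in base $q^4$ are written $(z;q^4)_\infty$.

We use the conventions of [G11], with rescaled generators $\mathsf E=(q^{-1}-q)E$ and $\mathsf F=\mathsf E^*$. Thus $K\mathsf E=q\mathsf EK$, $\Delta K=K\otimes K$ and $\Delta\mathsf E=K\otimes\mathsf E+\mathsf E\otimes K^{-1}$. The Casimir element is
$$\mathsf C=qK^2+q^{-1}K^{-2}-\mathsf F\mathsf E=q^{-1}K^2+qK^{-2}-\mathsf E\mathsf F .$$

An irreducible representation with Casimir value $c$ has an orthonormal basis $e_m$, indexed by its set of *weights*, with
$$Ke_m=q^me_m,\qquad \mathsf Ee_m=\sqrt{\mu(m+\tfrac12)-c}\;e_{m+1}.\tag{1}$$
The nontrivial ones are the following [BK; G11, §2].

* The *discrete series* $\pi_k^\pm$, $k>0$, with weights $\pm k,\pm(k+1),\dots$ and $c=\mu(k-\frac12)\ge2$.
* The *two-sided* representations $\pi_{c,\varepsilon}$, with weights $\varepsilon+\mathbb Z$, where $c<\mu(m+\frac12)$ for every weight $m$. These are the principal ($|c|\le2$), complementary ($c>2$) and strange ($c<-2$) series.

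Let $(I,\nu)$ be a standard $\sigma$-finite measure space. Let $\pi_i,\pi_i'$ be measurable families of nontrivial irreducible representations with bounded Casimir values $c_i,c_i'$. We study
$$T=\int_I^\oplus(\pi_i\otimes\pi_i')\Delta\;d\nu(i).$$
Its domain $\mathcal D$ consists of the vectors whose coefficients $f_i(m,n)$ at $e_m\otimes e_n$ vanish for large $|m|+|n|$, uniformly in $i$. For a finite sum, $\mathcal D$ is the span of the basis vectors. We assume that all total weights $m+n$ lie in one class $\varepsilon+\mathbb Z$. A finite sum involving several classes is treated class by class.

We say that $T$ *decomposes* if some unitary onto a direct integral of irreducible representations intertwines $K,\mathsf E,\mathsf F$ on $\mathcal D$ with the corresponding closed operators.

Let $H_p$ be the weight space of $T$ on which $K=q^p$. An *integrable extension* of $T$ is a family of closed operators $E_p:H_p\to H_{p+1}$ such that $E_p$ extends $T(\mathsf E)$, $E_p^*$ extends $T(\mathsf F)$, and
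$$C_p:=\mu(p+\tfrac12)-E_p^*E_p=\mu(p-\tfrac12)-E_{p-1}E_{p-1}^*,\tag{2}$$
including equality of domains. By Lemma 3 below, $T$ decomposes if and only if it has an integrable extension.

Call $\pi\otimes\pi'$ *regular* if $\pi$ is a positive discrete series or $\pi'$ is a negative discrete series. Otherwise call it *singular*.

**Known results.** Regular products are treated in [KMM, KM, G04, G06]. For singular products, the best results I know are those of Groenevelt [G11], who credits an earlier announcement to Korogodsky and Vaksman. Using the transforms of [KS, G09] and big $q$-Jacobi polynomials, he decomposes particular sums of the types
$$(\pi^-\otimes\pi^+)\oplus(\pi^S\otimes\pi^S),\qquad(\pi^-\otimes\pi^S)\oplus(\pi^S\otimes\pi^+),\qquad(\pi^P\otimes\pi^P)\oplus(\pi^P\otimes\pi^P),$$
where $S$ and $P$ denote strange and principal series. He lists four more two-term sums. He proves no necessary condition, but considers it "unlikely" that $\pi^-\otimes\pi^+$ alone decomposes.

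For the dual function algebra there is a no-go theorem of Woronowicz [W], which is overcome by a $\mathbb Z_2$-extension [Ko, KK]. Operators anticommuting with the Casimir appear in the dual of that extension [GKK]. Theorem A is in the spirit of these works.

## 2. New results

Let $I_s\subset I$ index the singular summands, and put $\mathcal V=L^2(I_s,\nu)$. Let $\mathbf c,\mathbf c'$ be multiplication by $c_i,c_i'$ on $\mathcal V$.

**Theorem A.** *The integrable extensions of $T$ correspond bijectively to the self-adjoint unitaries $J$ on $\mathcal V$ with*
$$J\mathbf c=-\mathbf cJ,\qquad J\mathbf c'=-\mathbf c'J.$$
*The extension $T_J$ is given by the boundary condition (8). If $\mathcal V=0$, there is exactly one extension.*

Write $\mathcal P=\int_{(-2,2)}^\oplus\pi_{\lambda,\varepsilon}\,d\lambda$.

**Corollary 1.**

1. *A finite sum decomposes if and only if, in each weight class and for each $(c,c')$, it has equally many singular summands with Casimir pair $(c,c')$ and with Casimir pair $(-c,-c')$.*
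2. *A single singular product decomposes if and only if both Casimir values are $0$. In particular, $\pi_k^-\otimes\pi_l^+$ never decomposes.*
3. *The strange-series products used in [G11] are the only single products whose addition makes $\pi^-_k\otimes\pi^+_l$ decompose. The half-integrality condition imposed there on the second sum above is necessary.*
4. *For $k\ge\frac14$, the product $\pi_k^+\otimes\pi_k^-\otimes\pi_k^+\otimes\pi_k^-$ decomposes.*

Now let $I$ be finite. The regular summands split off from $T_J$. The rest splits into *blocks*, each consisting of all singular summands with Casimir pair $\pm(c,c')$. It therefore suffices to decompose one block.

Write $c=\alpha+\alpha^{-1}$ and $c'=\beta+\beta^{-1}$. For $p\in\varepsilon+\mathbb Z$ put
$$t=(q^p\alpha,\;q^p/\alpha,\;q^{-p}\beta,\;q^{-p}/\beta),\tag{3}$$
$$\Pi=\prod_{1\le a<b\le4}(q\gamma t_at_b)_\infty,\qquad \Pi_a=\prod_{b\ne a}\Big(\frac{q\gamma}{t_at_b}\Big)_\infty .$$

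### Blocks with $(c,c')\neq(0,0)$

Here $I=I_+\sqcup I_-$, where the summands in $I_\pm$ have Casimir pair $\pm(c,c')$ and $|I_\pm|=r$. The operator $J$ is determined by an arbitrary unitary $u:\mathbb C^{I_+}\to\mathbb C^{I_-}$.

The *branch* of $i\in I_\pm$ is the set of numbers $\pm q^{n-m}$, where $m,n$ are weights of $\pi_i,\pi_i'$ with $m+n=p$.

* If both factors are two-sided, the branch is unbounded. Let $x_i$ be any of its points and put $\Pi_{[i]}=1$.
* Otherwise the branch is bounded, and its point of largest modulus is $x_i=qt_a$ for some $a$. Put $\Pi_{[i]}=\Pi_a$.

Let $N$ be the number of unbounded branches. Define $r\times r$ matrices by
$$\Theta_{ji}=u_{ji}\,\theta\Big(\frac{x_j}{x_i}\Big)\theta\Big(\frac{q\gamma}{x_ix_j}\Big),\qquad M_p(\gamma)_{ji}=\frac{\Pi}{\Pi_{[i]}\Pi_{[j]}}\,\Theta_{ji}\qquad(i\in I_+,\ j\in I_-).$$

**Theorem B.** *The matrix $M_p$ is holomorphic for $0<|\gamma|<q^{-1}$, and*
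$$T_J\cong N\,\mathcal P\ \oplus\ \bigoplus_\pi n(\pi)\,\pi ,$$
*where $\pi$ runs over the irreducible representations with weights in $\varepsilon+\mathbb Z$. If $\pi$ has Casimir value $\gamma+\gamma^{-1}$ with $|\gamma|\le1$, and $p$ is any weight of $\pi$, then*
$$n(\pi)=\begin{cases}\operatorname{ord}_\gamma\det M_p,&|\gamma|<1,\\ \operatorname{ord}_\gamma\det M_p-\dim\ker M_p(\gamma),&\gamma=\pm1,\\0,&\text{otherwise.}\end{cases}$$
*The zeros of $\det\Theta$ are negative and, counted with multiplicity, form $r$ geometric progressions of ratio $Q$. Already for $r=2$, a single $T$ can have a continuum of inequivalent decompositions.*

For $r=1$ we obtain a complete list. Let $m_\pm$ be weights of the first factors of the two summands, and put
$$\mathcal S=\bigoplus_{0<\sigma\in\frac12+\varepsilon-m_+-m_-+\mathbb Z}\pi_{-\mu(\sigma),\varepsilon},\qquad \mathcal R^\pm=\bigoplus_{\frac12<k\in\pm\varepsilon+\mathbb Z}\pi_k^\pm .$$
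Let $\mathcal R^\pm_{\le s}$ be the part of $\mathcal R^\pm$ with $k\le s$. Put $[\gamma]=\pi_{\gamma+1/\gamma,\varepsilon}$ if $|\gamma|<1$, and $[\gamma]=0$ otherwise. Choose $|\alpha|,|\beta|\le1$, and let $\mathrm W$ stand for any two-sided factor.

**Corollary 2.** *Up to the order of the summands, the blocks with $r=1$ and their decompositions are as follows.*

| | pair $(c,c')$ | pair $(-c,-c')$ | $T_J$ |
|---|---|---|---|
| (a) | $\mathrm W\otimes \mathrm W$ | $\mathrm W\otimes \mathrm W$ | $2\mathcal P\oplus\mathcal S\oplus\mathcal R^+\oplus\mathcal R^-\oplus[\alpha\beta/q]$ |
| (b) | $\mathrm W\otimes\pi_l^+$ | $\mathrm W\otimes \mathrm W$ | $\mathcal P\oplus\mathcal S\oplus\mathcal R^+\oplus[\alpha q^{-2l}]$ |
| (c) | $\pi_k^-\otimes \mathrm W$ | $\mathrm W\otimes \mathrm W$ | $\mathcal P\oplus\mathcal S\oplus\mathcal R^-\oplus[\beta q^{-2k}]$ |
| (d) | $\pi_k^-\otimes\pi_l^+$ | $\mathrm W\otimes \mathrm W$ | $\mathcal P\oplus\mathcal S\oplus\mathcal R^+_{\le l-k}\oplus\mathcal R^-_{\le k-l}\oplus[q^{1-2k-2l}]$ |
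| (e) | $\pi_k^-\otimes \mathrm W$ | $\mathrm W\otimes\pi_l^+$ | $\bigoplus_{j\ge0}\pi_{-\mu(k+l-\frac12+j),\varepsilon}$ |

All the sums decomposed in [G11] with nonzero Casimir pair are instances of this corollary. It also covers sums not treated there, such as (complementary $\otimes$ strange) $\oplus$ (strange $\otimes$ complementary).

### The block with $c=c'=0$

Let this block have $r$ summands. Now $J$ is any self-adjoint unitary on $\mathbb C^r$. Put $P_p=\frac12(1+(-1)^{\lfloor p\rfloor}J)$ and $d_p=\operatorname{rank}P_p$. Fix $p$, and for each summand choose $x_i=q^{n-m}$ with $m+n=p$. Put
$$\vartheta_0(y)=(-q^3\gamma y^2;q^4)_\infty\,(-q/(\gamma y^2);q^4)_\infty,\qquad\vartheta_1(y)=y\,\vartheta_0(qy),$$
$$\Theta_J(\gamma)=\det\big[(1-P_p)\operatorname{diag}\vartheta_0(1/x_i)+P_p\operatorname{diag}\vartheta_1(1/x_i)\big].$$

**Theorem C.** *For this block,*
$$T_J\cong r\,\mathcal P\oplus\bigoplus_{-1<\gamma<0}(\operatorname{ord}_\gamma\Theta_J)\,[\gamma]\oplus\bigoplus_{\frac12<k\in\varepsilon+\mathbb Z}d_k\,\pi_k^+\oplus\bigoplus_{\frac12<k\in-\varepsilon+\mathbb Z}d_{-k}\,\pi_k^- .$$
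*In particular, $\pi_{0,\varepsilon_1}\otimes\pi_{0,\varepsilon_2}$ has exactly two integrable extensions. With $\varepsilon=\varepsilon_1+\varepsilon_2$ and $s\in\{0,1\}$, they are*
$$\mathcal P\oplus\bigoplus_{0<\sigma\in\varepsilon_2-\varepsilon_1+s-\frac12+2\mathbb Z}\pi_{-\mu(\sigma),\varepsilon}\oplus\bigoplus_{\frac12<k\in\varepsilon+s+2\mathbb Z}\pi_k^+\oplus\bigoplus_{\frac12<k\in-\varepsilon+s+2\mathbb Z}\pi_k^- .$$

Theorems B and C determine unitary equivalence classes. We construct the eigenfunctions but do not compute their normalizing constants.

## 3. Proof of Theorem A

**Lemma 3.** *Every integrable extension is a direct integral of irreducible representations. Its continuous part is $\int^\oplus\pi_{\lambda,\varepsilon}$, with the measure class and multiplicity of the continuous part of any one $C_p$. An irreducible representation with Casimir value $\lambda$ having $p$ as a weight occurs discretely $\dim\ker(C_p-\lambda)$ times. Conversely, a decomposition of $T$ gives an integrable extension.*

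*Proof.* Write the polar decomposition as $E_p=W_p(\mu(p+\frac12)-C_p)^{1/2}$. By (2), $W_p$ intertwines the spectral measures of $C_p$ and $C_{p+1}$. It is unitary between their continuous subspaces, so the spectral theorem gives the continuous part.

Consider the spaces $\ker(C_p-\lambda)$ and $\ker(C_{p+1}-\lambda)$. If $\lambda<\mu(p+\frac12)$, then $W_p$ is unitary between them. If equality holds, $E_p$ vanishes on the first. If $\lambda>\mu(p+\frac12)$, both are zero. Hence the $\lambda$-eigenspace is a sum of multiples of irreducible representations (1) with pairwise disjoint weight sets.

Conversely, in a decomposition of $T$ almost every fibre has its weights in $\varepsilon+\mathbb Z$, and (2) holds fibrewise. ∎

### Coordinates

Let $X_{p,i}$ be the set of $x=q^{n-m}$, where $m,n$ are weights of $\pi_i,\pi_i'$ and $m+n=p$. Write
$$f_i(m,n)=(-1)^{\lfloor m\rfloor}x^{1/2}g_i(x).$$
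The squared norm in $H_p$ becomes $\int\sum_{x\in X_{p,i}}x|g_i(x)|^2\,d\nu(i)$. We usually suppress $i$. Put
$$A_p(x)=1-cq^{-p}x+q^{-2p}x^2,\qquad B_p(x)=1-c'q^px+q^{2p}x^2 .$$
Substituting (1) into the coproduct gives, for $g$ of weight $p$,
$$\mathsf Eg(x)=\frac{\sqrt{B_p(x)}\,g(x/q)-\sqrt{A_p(x)}\,g(qx)}{x},\qquad \mathsf Fg(x)=\frac{\sqrt{B_p(x)}\,g(qx)-\sqrt{A_p(x)}\,g(x/q)}{x}.\tag{4}$$
Here $x\in X_{p+1}$ and $x\in X_{p-1}$ respectively. A term whose argument is outside $X_p$ has coefficient zero. From now on $\mathsf E,\mathsf F,\mathsf C$ denote difference expressions.

Fix $p$. The coefficients in (4) are bounded away from $x=0$. On a small interval $(0,\eta)$, the sets $X_{p,i}$ and $X_{p\pm1,i}$ are empty for regular $i$. For singular $i$ they are full geometric progressions there, and $X_{p+1,i}$ agrees with $X_{p-1,i}$. On this interval $\sqrt{A_p}$ and $\sqrt{B_p}$ are analytic and equal to $1+O(x)$. All of this is uniform in $i$, because the Casimir values, and hence the discrete series labels, are bounded.

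### Step 1: boundary values

Put $\partial g(x)=(g(x/q)-g(qx))/x$. Near $0$, both $\mathsf E-\partial$ and $\mathsf F+\partial$ are bounded. So $\mathsf E$ and $\mathsf F$ have the same maximal domain $\mathcal W_p\subset H_p$, namely the $g$ for which $\partial g$ is square-summable near $0$.

For such $g$, telescoping and Cauchy–Schwarz show that $g_i(0)=\lim_{x\to0}g_i(x)$ exists for almost every singular $i$, with
$$|g_i(x)-g_i(0)|\le \mathrm{const}\cdot x^{1/2}\,\|\partial g_i\|_{(0,\eta)}\qquad(x<\eta).\tag{5}$$
Hence $g\mapsto g(0)$ maps $\mathcal W_p$ into $\mathcal V$, continuously in the graph norm. It is onto, as functions constant near $0$ show.

For $g\in\mathcal W_p$ and $f\in\mathcal W_{p+1}$ we have
$$\langle\mathsf Eg,f\rangle-\langle g,\mathsf Ff\rangle=-\langle g(0),f(0)\rangle_{\mathcal V}.\tag{6}$$
To see this, fix a singular $i$ and a small $z\in X_{p+1}$. Truncate the first sum to $x\ge z$ and the second to $x\ge z/q$. Since $A_{p+1}(x)=A_p(x/q)$ and $B_{p+1}(x)=B_p(qx)$, everything cancels except $-\sqrt{A_p(z)}\,g(qz)\overline{f(z)}$. Let $z\to0$ and integrate over $i$. For regular $i$ there is no boundary term.

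The closure of $\mathsf E|_{\mathcal D}$ is the adjoint of the maximal $\mathsf F$. By (6), its domain is $\{g\in\mathcal W_p:g(0)=0\}$. Consequently the closed operators $E_p\supset T(\mathsf E)$ with $E_p^*\supset T(\mathsf F)$ correspond bijectively to the closed subspaces $L_p\subset\mathcal V$, through
$$\operatorname{dom}E_p=\{g\in\mathcal W_p:g(0)\in L_p\},\qquad\operatorname{dom}E_p^*=\{f\in\mathcal W_{p+1}:f(0)\in L_p^\perp\}.$$

### Step 2: the key identity

Adding the two formulas (4) gives, near $0$,
$$\mathsf Eg(x)+\mathsf Fg(x)=\omega(x)\big(g(qx)+g(x/q)\big),\qquad\omega=\frac{\sqrt{B_p}-\sqrt{A_p}}x .$$
The function $\omega$ is bounded and Lipschitz, uniformly in $i$, and $2\omega(0)=q^{-p}c-q^pc'$. So for $g\in\mathcal W_p$, the difference quotient of the right side is square-summable near $0$.

It follows that $\mathsf Eg\in\mathcal W_{p+1}$ if and only if $\mathsf Fg\in\mathcal W_{p-1}$. Let $\mathcal W_p^2$ be the space of such $g\in\mathcal W_p$. On it,
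$$(\mathsf Eg)(0)+(\mathsf Fg)(0)=\Gamma_p\,g(0),\qquad\Gamma_p=q^{-p}\mathbf c-q^p\mathbf c'.\tag{7}$$

The map $g\mapsto(v,w)=(g(0),(\mathsf Eg)(0))$ sends $\mathcal W_p^2$ onto $\mathcal V\oplus\mathcal V$. Indeed, if $g=v+xv_1$ near $0$, then $w=\frac12\Gamma_pv+(q^{-1}-q)v_1$.

### Step 3: comparing domains

The two sides of (2) are given by the same difference expression, so only their domains need to be compared. These are the subspaces of $\mathcal W_p^2$ defined respectively by
$$v\in L_p,\quad w\in L_p^\perp\qquad\text{and}\qquad v\in L_{p-1}^\perp,\quad\Gamma_pv-w\in L_{p-1}.$$
Since $(v,w)$ is arbitrary, they coincide exactly when $L_{p-1}=L_p^\perp$ and $\Gamma_pL_p\subset L_p^\perp$.

The first condition, for all $p$, says that there is a unique self-adjoint unitary $J$ with
$$L_p=\{v\in\mathcal V:\ Jv=(-1)^{\lfloor p\rfloor}v\}.\tag{8}$$
Then $L_{p+2}=L_p$, and both $\mathbf c$ and $\mathbf c'$ are linear combinations of $\Gamma_p$ and $\Gamma_{p+2}$. So the second condition holds for all $p$ exactly when $\mathbf c$ and $\mathbf c'$ map each eigenspace of $J$ into the other. This means that they anticommute with $J$. ∎

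*Proof of Corollary 1.* For finite $I$, the conditions on $J$ say that it exchanges the joint eigenspaces of $(\mathbf c,\mathbf c')$ with opposite eigenvalues. This gives parts 1 and 2.

By part 1, the only possible partners of $\pi_k^-\otimes\pi_l^+$ are $\pi_{-\mu(k-1/2),-k-e}\otimes\pi_{-\mu(l-1/2),l+e}$ with $e\in\mathbb R$. These are the products used in [G11]. The two terms of the second sum in [G11] have weight classes $l-k\pm e+\mathbb Z$, which agree only if $2e\in\mathbb Z$. This proves part 3.

For part 4, $\pi_k^+\otimes\pi_k^-\cong\mathcal P$ with $\varepsilon=0$ when $k\ge\frac14$ [G04, Theorem 2.4]. Apply Theorem A to $\mathcal P\otimes\mathcal P$, with $I=(-2,2)^2$ and $Jv(c,c')=v(-c,-c')$. ∎

## 4. A $q$-difference equation

For generic parameters, the evaluations in this section are versions of formulas for big $q$-Jacobi functions in [KS, G09]. We need them for all parameters, so we give a direct proof.

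Let $\mathbb G=\{t\in(\mathbb C^*)^4:t_1t_2t_3t_4=1\}$. Let $0<|\gamma|<q^{-1}$ and $\lambda=\gamma+\gamma^{-1}$. For $t\in\mathbb G$ put $R(x)=\prod_a(1-x/t_a)$, $e_1=\sum_a1/t_a$, and
$$\mathcal C_t\varphi(x)=x^{-2}\big[q^{-1}\varphi(Qx)+qR(x/q)\varphi(x/Q)-(q+q^{-1}-e_1x)\varphi(x)\big].$$

**Solutions at $0$.** Insert $\varphi=\sum v_nx^n$ into $\mathcal C_t\varphi=\lambda\varphi$. The equations for $n=0,1$ hold identically. For $n\ge2$, the quantity $(q^{2n-1}+q^{1-2n}-q-q^{-1})v_n$ is a combination of $v_{n-1},\dots,v_{n-4}$ with coefficients $O(q^{-2n})$. So there are unique solutions
$$\varphi_0=1+O(x^2),\qquad\varphi_1=x+O(x^2)$$
holomorphic near $0$. They depend holomorphically on $(t,\lambda)\in\mathbb G\times\mathbb C$.

**The solution at $\infty$.** Suppose that $\vartheta$ satisfies
$$\vartheta(y/Q)=\gamma q^{-1}y^2\,\vartheta(y).\tag{9}$$
The substitution $\Phi(y)=\vartheta(y)\varphi(1/y)$ turns $\mathcal C_t\varphi=\lambda\varphi$ into
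$$\gamma^{-1}\Phi(y/Q)+\gamma\prod_a(1-qt_ay)\,\Phi(Qy)=\big(\lambda-e_1y+(q+q^{-1})y^2\big)\Phi(y).\tag{10}$$
In the recursion for Taylor coefficients, the $n$-th one is multiplied by $\gamma^{-1}Q^{-n}(1-Q^n)(1-\gamma^2Q^n)$, and the four preceding ones have bounded multipliers. So (10) has a unique power series solution $\Phi_t$ with $\Phi_t(0)=1$. It is entire in $y$ and holomorphic in $(t,\gamma)$.

**Connection coefficients.** For small $x\ne0$ we have $\varphi_0(x)\varphi_1(Qx)-\varphi_1(x)\varphi_0(Qx)=(Q-1)x+O(x^2)\ne0$. So $\varphi_0,\varphi_1$ form a basis of solutions on each progression $x,Qx,Q^2x,\dots$. By Cramer's rule there are unique solutions $U_t,V_t$ of (9) on $\mathbb C^*$ such that
$$\Phi_t(y)=U_t(y)\varphi_0(1/y)+V_t(y)\varphi_1(1/y)\qquad\text{for large }|y|.\tag{11}$$
They are holomorphic in $(y,t,\gamma)$. The functions $\Phi_t,U_t,V_t$ are symmetric in $t_1,\dots,t_4$.

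**Proposition 4.** *Put $\Xi(y,z)=y^{-1}\theta(y/z)\theta(q\gamma yz)$. Then*
$$\Phi_t\Big(\frac1{qt_a}\Big)=\frac{\Pi_a}{(Q\gamma^2)_\infty},\tag{12}$$
$$U_t(y)V_t(z)-V_t(y)U_t(z)=\frac{\Pi\;\Xi(y,z)}{(q^{-1}-q)\,\gamma\,(Q\gamma^2)_\infty^2}.\tag{13}$$

*Proof.* By analyticity we may assume $|\gamma|<1$.

*A Liouville principle.* Let $\tau_{ab}$ multiply $t_a,t_b$ by $q$ and the other two coordinates by $q^{-1}$. It multiplies $t_at_b$ by $Q$, divides the complementary product by $Q$, and fixes the other four products. So every orbit of the group generated by the $\tau_{ab}$ meets the compact set
$$\mathbb K=\{t\in\mathbb G:\ q\le|t_at_b|\le q^{-1}\text{ for all }a<b\}.$$
An invariant meromorphic function that is holomorphic near $\mathbb K$ is therefore holomorphic and bounded on $\mathbb G\cong(\mathbb C^*)^3$, hence constant. Neither $\Pi$ nor $\Pi_a$ vanishes on $\mathbb K$.

*A shift relation.* Put $t'=\tau_{12}t$, $s=t_1t_2$ and $\delta=q-q^{-1}$. Let $A(x)=(1-x/t_1)(1-x/t_2)$ and $B(x)=(1-x/t_3)(1-x/t_4)$, and define
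$$\mathcal L\varphi(x)=\frac{\varphi(qx)-B(x)\varphi(x/q)}x,\qquad\mathcal L^\sharp\psi(x)=\frac{\psi(qx)-A(x/q)\psi(x/q)}x .$$
Multiplying out gives
$$\mathcal L^\sharp\mathcal L=\mathcal C_t-qs-(qs)^{-1},\qquad\mathcal L\mathcal L^\sharp=\mathcal C_{t'}-qs-(qs)^{-1}.$$
Hence $\mathcal L\mathcal C_t=\mathcal C_{t'}\mathcal L$.

Write $\Phi_t(y)=\vartheta(y)\varphi(1/y)$. The function $y\vartheta(qy)$ also satisfies (9), so $q\gamma y\,\vartheta(qy)(\mathcal L\varphi)(1/y)$ solves (10) for $t'$. This function is the left side of the next formula, and uniqueness of the power series solution gives
$$\Phi_t(y/q)-q\gamma s(1-t_3y)(1-t_4y)\Phi_t(qy)=(1-q\gamma s)\Phi_{t'}(y).\tag{14}$$

Let $\mathbf L$ be the matrix of $\mathcal L$ on the solutions holomorphic at $0$, in the coordinates $(\varphi(0),\varphi'(0))$. By (11) and (14),
$$(1-q\gamma s)\binom{U_{t'}(y)}{V_{t'}(y)}=q\gamma y\,\mathbf L\binom{U_t(qy)}{V_t(qy)}.\tag{15}$$
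The first row of $\mathbf L$ is $\ell_1=(-B'(0),\delta)$. Evaluating $\mathcal L^\sharp\mathcal L\varphi$ at $0$ shows that the second row $\ell_2$ satisfies
$$-q^{-1}A'(0)\ell_1+\delta\ell_2=(\lambda-qs-(qs)^{-1},\,0).$$
Therefore
$$\det\mathbf L=qs+(qs)^{-1}-\lambda=-\gamma^{-1}(1-q\gamma s)(1-\gamma/(qs)).\tag{16}$$

*Proof of (12).* By symmetry take $a=4$. Setting $y=1/t_4$ in (14) shows that $\Phi_t(1/(qt_4))/\Pi_4$ is invariant under $\tau_{12}$. By symmetry it is invariant under $\tau_{13}$ and $\tau_{23}$ too. These generate the group, so the ratio is constant in $t$.

Now take $t$ generic subject to $q\gamma t_3t_4=1$. Formula (14), with the two pairs of parameters exchanged, gives $\Phi_t(y/q)=(1-t_1y)(1-t_2y)\Phi_t(qy)$. Thus
$$\Phi_t(y)=(qt_1y,qt_2y)_\infty\qquad\text{whenever }q\gamma t_3t_4=1.\tag{17}$$
For these $t$ we have $\Pi_4=(Q\gamma^2,t_1/t_4,t_2/t_4)_\infty$. So the constant is $1/(Q\gamma^2)_\infty$.

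*Proof of (13).* Comparing Laurent coefficients shows that the holomorphic solutions of (9) form a two-dimensional space. The even function $\vartheta_0$ and the odd function $\vartheta_1$ are a basis. Both $\Xi$ and the left side of (13) are antisymmetric and satisfy (9) in each variable. So the left side equals $\kappa(t)\Xi$, with $\kappa$ holomorphic and symmetric.

Since $\Xi(qy,qz)=-\Xi(y,z)/(Q\gamma yz)$, formulas (15) and (16) give
$$(1-q\gamma s)\kappa(t')=(1-\gamma/(qs))\kappa(t).$$
The product $\Pi$ satisfies the same relation. Hence $\kappa/\Pi$ is constant in $t$.

To find the constant, take $t$ generic subject to $s=\gamma/q$. By (17), $\Phi_{t'}(y)=(Qt_1y,Qt_2y)_\infty$, and so $U_{t'}(y)=\theta(Qt_1y)\theta(Qt_2y)$. The first row of (15) reads
$$-B'(0)U_t(z)+\delta V_t(z)=(1-\gamma^2)\,\frac{\theta(qt_1z)\theta(qt_2z)}{\gamma z}.$$
This vanishes at $z=y_1:=1/(qt_1)$. Also $\Xi(y_1,z)=-z^{-1}\theta(qt_1z)\theta(qt_2z)$. Taking $y=y_1$ in the determinant therefore gives
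$$\kappa=-(1-\gamma^2)\,U_t(y_1)/(\delta\gamma).$$

On the progression $x=qt_1Q^j$, $j\ge0$, put $\varphi(x)=\Phi_t(1/x)/\vartheta(1/x)$, where $\vartheta(y_1)=1$. The zeros of $\Phi_{t'}$ give $\mathcal L\varphi(t_1Q^{j})=0$ for $j\ge1$. Hence
$$U_t(y_1)=\lim_{x\to0}\varphi(x)=\Phi_t(y_1)\,(Qt_1/t_3,Qt_1/t_4)_\infty=\frac{\Pi}{(\gamma^2,Q\gamma^2)_\infty}.$$
The last step uses (12) together with $Qt_1/t_3=q\gamma t_1t_4$, $Qt_1/t_4=q\gamma t_1t_3$ and $q\gamma t_1t_2=\gamma^2$. This proves (13). ∎

## 5. The spectrum of the Casimir operator

Fix a block with $n$ summands, a weight $p$, and $t$ as in (3).

### Boundary conditions

If $(c,c')\ne(0,0)$, move each $i\in I_-$ to the negative axis by setting $\tilde g_i(-x)=(-1)^{\lfloor p\rfloor}g_i(x)$, and drop the tilde. Then (4) holds on every branch with the same pair $(c,c')$, and the weight in the norm is $|x|$. Condition (8) becomes $g_-(0)=u\,g_+(0)$ for every $p$. For $r=1$ this leads to the matching condition at the origin used in [KS, G09].

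For both kinds of block we have $R=A_pB_p$, and (4) gives
$$\mathsf Cg(x)=x^{-2}\big[q^{-1}\sqrt{R(qx)}\,g(Qx)+q\sqrt{R(x/q)}\,g(x/Q)-(q+q^{-1}-e_1x)g(x)\big].\tag{18}$$
On every branch $R(qx)>0$. At the end $x_i$ of a bounded branch, $R(x_i/q)=0$.

The function $h(x)=\prod_{j\ge0}\sqrt{R(qQ^jx)}$ is positive on the branches and analytic near $0$. It satisfies $\mathsf C(h\varphi)=h\,\mathcal C_t\varphi$.

Suppose that $g_i=h\psi_i$ near $0$ on each branch, with $\psi_i$ analytic. This holds whenever $\mathsf Cg=\lambda g$ near $0$. Define the *jet* of $g$ by $\mathrm j_i(g)=(\psi_i(0),\psi_i'(0))$. On every branch,
$$(\mathsf Eg)(0)=(q^{-1}-q)g'(0)+\tfrac12(q^{-p}c-q^pc')g(0).$$
So such a $g\in H_p$ lies in $\operatorname{dom}C_p$ exactly when $\mathcal B\,\mathrm j(g)=0$, where $\mathcal B:\mathbb C^{2n}\to\mathbb C^n$ is the following surjection:

* if $(c,c')\neq(0,0)$, its components are $\sum_{i\in I_+}u_{ji}\,\mathrm j_i-\mathrm j_j\in\mathbb C^2$ for $j\in I_-$;
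* if $c=c'=0$, it is $(1-P_p)\psi(0)+P_p\psi'(0)$.

By (6), a solution $g\in H_p$ of $\mathsf Cg=\lambda g$ satisfies
$$|\operatorname{Im}\lambda|\,\|g\|^2\le\mathrm{const}\cdot|\mathrm j(g)|\,|\mathcal B\,\mathrm j(g)|.\tag{19}$$
Indeed, $\operatorname{Im}\langle\mathsf Cg,g\rangle$ is a Hermitian form in $\mathrm j(g)$ that vanishes on $\ker\mathcal B$.

### One solution on each branch

Let $\vartheta^{(i)}$ solve (9) on $x_i^{-1}Q^{\mathbb Z}$ with $\vartheta^{(i)}(1/x_i)=1$. On an unbounded branch put
$$G_i(x)=h(x)\,\Phi_t(1/x)/\vartheta^{(i)}(1/x).$$
It solves $\mathsf CG_i=\lambda G_i$, and by (11) its jet is $w_i=(U_t(1/x_i),V_t(1/x_i))$.

In the orthonormal basis, (18) is a Jacobi matrix. As $|x|\to\infty$, its off-diagonal entries are $1+O(1/|x|)$ and its diagonal entries are $O(1/|x|)$. At $x=x_iQ^{-j}$, the sequence $|x|^{1/2}G_i(x)$ is asymptotic to a nonzero multiple of $\gamma^j$.

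For $|\gamma|\le1$ this sequence is bounded. Its Wronskian with any square-summable solution is constant and tends to $0$, so it vanishes. Thus the square-summable solutions on this branch are the multiples of $G_i$ if $|\gamma|<1$. If $|\gamma|=1$, there is only the zero solution.

On a bounded branch, define $G_i$ by the same formula divided by $\Phi_t(1/x_i)$. This is the unique solution with $G_i(x_i)=h(x_i)$. Its values are polynomials in $\lambda$, so it is defined for every $\lambda$ and its jet is entire in $\lambda$. By (12) this jet is
$$w_i=\big(U_t(1/x_i),V_t(1/x_i)\big)\,(Q\gamma^2)_\infty/\Pi_{[i]}.$$

In both cases $w_i$ is holomorphic for $0<|\gamma|<q^{-1}$. It is never zero, because $G_i\not\equiv0$. For $\xi\in\mathbb C^n$ put $G_\xi=(\xi_iG_i)_i$, and define an $n\times n$ holomorphic matrix by
$$\mathcal M(\gamma)\xi=\mathcal B\,\mathrm j(G_\xi).$$

**Lemma 5.** *The operator $C_p$ has no singular continuous spectrum. Its absolutely continuous part is $N$ copies of multiplication by $\lambda$ on $L^2(-2,2)$, where $N$ is the number of unbounded branches. Moreover,*
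$$\dim\ker(C_p-\lambda)=\begin{cases}\operatorname{ord}_\gamma\det\mathcal M,&|\gamma|<1,\\ \operatorname{ord}_\gamma\det\mathcal M-\dim\ker\mathcal M(\gamma),&\gamma=\pm1.\end{cases}$$
*For $|\gamma|=1$, the eigenvectors are the $G_\xi$ with $\xi\in\ker\mathcal M(\gamma)$ supported on bounded branches.*

*Proof.* The last statement follows from the discussion above. Likewise, for $|\gamma|<1$ the eigenspace is $\{G_\xi:\xi\in\ker\mathcal M(\gamma)\}$. Since $C_p$ is self-adjoint, $\det\mathcal M$ has no nonreal zeros in the unit disc.

*Absolutely continuous part.* Cut each unbounded branch at one point and replace the outer part by the free half-line Jacobi matrix. This is a trace-class perturbation. The inner part has compact resolvent, by (5) and the summability of the weights $|x|$. The free half-line matrix is equivalent to multiplication by $\lambda$ on $L^2(-2,2)$. By the Kato–Rosenblum theorem [Ka, Theorem X.4.4], trace-class perturbations preserve the absolutely continuous part up to unitary equivalence.

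*Singular continuous part.* Let $f$ have finite support. Solve $(\mathsf C-\lambda)g^0=f$ recursively towards the origin, with $g^0=0$ beyond the support of $f$. The values and the jet of $g^0$ are entire in $\lambda$. For nonreal $\gamma$ in the disc,
$$(C_p-\lambda)^{-1}f=g^0-G_\xi,\qquad\xi=\mathcal M(\gamma)^{-1}\mathcal B\,\mathrm j(g^0).$$
So $\langle(C_p-\lambda)^{-1}f,f\rangle$ continues meromorphically to $0<|\gamma|<q^{-1}$. By Stone's formula, the singular part of the spectral measure of $f$ is carried by a countable set. Such $f$ are dense.

*Multiplicities.* Fix a real $\gamma_0$ with $0<|\gamma_0|\le1$. Let $Z_k$ be the space of values $\xi(\gamma_0)$ of holomorphic germs $\xi$ with $\mathcal M\xi=O((\gamma-\gamma_0)^k)$. Then $Z_1=\ker\mathcal M(\gamma_0)$, and the Smith normal form over the ring of germs gives
$$\operatorname{ord}_{\gamma_0}\det\mathcal M=\sum_{k\ge1}\dim Z_k .$$
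Let $\gamma=\gamma_0(1-\rho e^{i\pi/4})$ with $\rho\downarrow0$. For a germ as above, (19) gives $|\operatorname{Im}\lambda|\,\|G_{\xi(\gamma)}\|^2=O(\rho^k)$.

If $|\gamma_0|<1$, then $|\operatorname{Im}\lambda|\asymp\rho$. Fatou's lemma gives $Z_2=0$, which proves the first formula.

If $\gamma_0=\pm1$, then $|\operatorname{Im}\lambda|\asymp\rho^2$. Fatou's lemma gives $Z_3=0$, and shows that $G_\xi$ is square-summable for $\xi\in Z_2$. Conversely, an eigenvector involves only bounded branches, whose columns in $\mathcal M$ are entire in $\lambda$. Since $\lambda\mp2=O((\gamma-\gamma_0)^2)$, its coefficient vector lies in $Z_2$. So $Z_2$ is the eigenspace, which proves the second formula. ∎

## 6. Proofs of the decompositions

Write $F\doteq G$ if $F/G$ is holomorphic and zero-free on $0<|\gamma|<q^{-1}$.

### Proof of Theorem B

The components of $\mathcal M\xi$ are $\sum_{i\in I_+}u_{ji}\xi_iw_i-\xi_jw_j\in\mathbb C^2$. Locally in $\gamma$, apply two functionals to the $j$-th component: $\det(\,\cdot\,,w_j)$, and a holomorphic functional equal to $1$ on $w_j$. Column operations then reduce $\mathcal M$ to
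$$[u_{ji}\det(w_i,w_j)]\oplus1_r .$$
By (13), the first block is $M_p$ up to zero-free holomorphic factors on its rows and columns. So $M_p$ is holomorphic, $\det M_p\doteq\det\mathcal M$, and the two kernels have equal dimension. Lemmas 3 and 5 now give the decomposition, apart from the claim that $n(\pi)=0$ for nonreal $\gamma$.

Next, $\det\Theta(Q\gamma)=\mathrm{const}\cdot\gamma^{-r}\det\Theta(\gamma)$, and $\det\Theta\not\equiv0$. By the argument principle it has $r$ zeros modulo $Q^{\mathbb Z}$. As $\gamma\to0$, the factors $\Pi$ and $\Pi_{[i]}$ tend to $1$. So every small zero $\gamma$ gives an eigenvalue $\gamma+\gamma^{-1}$ of $C_p$. Since $C_p\le\mu(p+\frac12)$, all sufficiently small zeros are negative. Hence all zeros are negative.

Suppose there is an eigenvector with $|\gamma|=1$. It lives on bounded branches. It is nonzero on both $I_+$ and $I_-$, because otherwise all its jets would vanish. So both $I_+$ and $I_-$ contain a summand with a discrete series factor.

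This forces one of $c,c'$ to be $\ge2$ and the other to be $\le-2$. Then $t$ is real, so $\Pi$ has only real zeros. The same is then true of $\det M_p$, and therefore $\gamma=\pm1$.

Finally let $r=2$. Let the first factors have weights $m_1,m_2$ on $I_+$ and $m_3,m_4$ on $I_-$, with $m_1\not\equiv m_2$ and $m_3\not\equiv m_4$ modulo $\mathbb Z$. Write the zeros of $\det\Theta$ as $-q^{2\sigma}$. The two classes of $\frac12+\varepsilon-\sigma$ modulo $\mathbb Z$ are
$$\{m_1+m_3,\ m_2+m_4\}\ \text{ for diagonal }u,\qquad\{m_1+m_4,\ m_2+m_3\}\ \text{ for antidiagonal }u.$$
These unordered pairs differ. By Hurwitz's theorem the pair depends continuously on $u$, and $U(2)$ is connected, so it takes a continuum of values. It is an invariant of $T_J$, because it describes the strange series with large $\sigma$. ∎

### Proof of Corollary 2

Opposite Casimir values cannot both belong to discrete series, so the five cases are exhaustive. The two branch points satisfy $x_+x_-=-q^{2(p-m_+-m_-)}$. Hence the zeros of $\Theta$ give $\mathcal S$ in cases (a)–(d). In these cases one branch is unbounded, so there is no eigenvalue in $[-2,2]$.

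The remaining factor $M_p/\Theta$ is
$$\begin{aligned}\text{(a)}\quad&(q^{1+2p}\gamma,\ q^{1-2p}\gamma,\ q\gamma\alpha\beta,\ q\gamma\alpha/\beta,\ q\gamma\beta/\alpha,\ q\gamma/(\alpha\beta))_\infty,\\ \text{(b)}\quad&(q^{1-2p}\gamma,\ q^{2l}\gamma\alpha,\ q^{2l}\gamma/\alpha)_\infty,\\ \text{(c)}\quad&(q^{1+2p}\gamma,\ q^{2k}\gamma\beta,\ q^{2k}\gamma/\beta)_\infty .\end{aligned}$$
In case (d) it is (b) with $\alpha=q^{2k-1}$ when $p\le l-k$, and (c) with $\beta=q^{2l-1}$ when $p\ge l-k$.

The zeros of $(q^{1\mp2p}\gamma)_\infty$ in the disc give $\mathcal R^\pm$. In case (d), together with the zeros of $(q^{1\pm2(k-l)}\gamma)_\infty$, they give the truncated sums.

If $c$ and $-c$ both belong to two-sided representations, then $|\alpha|>q$, and similarly for $\beta$. So the only other possible zero in the disc is the one shown in brackets.

That zero belongs to a two-sided representation. This is clear if it is negative. For $0<\gamma\le1$, the representation $\pi_{\gamma+1/\gamma,\varepsilon}$ exists exactly when $\gamma>q^{1-2\operatorname{dist}(\varepsilon,\mathbb Z)}$. This inequality follows from the same criterion for the two-sided factors and the triangle inequality for $\operatorname{dist}(\cdot,\mathbb Z)$.

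In case (e), take $\alpha=q^{2k-1}$ and $\beta=-q^{2l-1}$, so that $x_+=qt_1$ and $x_-=qt_3$. Then
$$M_p\doteq\theta\Big(\frac{q\gamma}{\alpha\beta}\Big)\frac{(q\gamma\alpha\beta)_\infty}{(q\gamma/(\alpha\beta))_\infty}=(-q^{2k+2l-1}\gamma,\ -q^{2k+2l-1}/\gamma)_\infty .$$
Theorem B gives the stated sum. When $k+l=\frac12$, the term $j=0$ comes from the double zero at $\gamma=-1$. ∎

### Proof of Theorem C

All $r$ branches are unbounded. By Lemmas 3 and 5, the continuous part is $r\mathcal P$ and there are no eigenvalues in $[-2,2]$.

Here $R$ is even and $e_1=0$. So $\Phi_t$ and $\varphi_0$ are even and $\varphi_1$ is odd. Hence $U_t=a_p(\gamma)\vartheta_0$ and $V_t=b_p(\gamma)\vartheta_1$ for holomorphic functions $a_p,b_p$, and
$$\det\mathcal M=a_p^{\,r-d_p}\,b_p^{\,d_p}\,\Theta_J .$$

The six products $t_at_b$ are $q^{\pm2p},1,1,-1,-1$. So (13) and the first row of (15) give
$$a_pb_p\doteq(q^{1+2p}\gamma,q^{1-2p}\gamma)_\infty,\qquad b_p\doteq(1-q^{1+2p}\gamma)\,a_{p+1}.$$
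Thus $a_pa_{p+1}\doteq(q^{3+2p}\gamma,q^{1-2p}\gamma)_\infty$. For $-1\le p<0$ the right side is zero-free, so $a_p\doteq1$. Induction in both directions gives
$$a_p\doteq(q^{3+2p}\gamma;q^4)_\infty(q^{3-2p}\gamma;q^4)_\infty,\qquad b_p\doteq(q^{1+2p}\gamma;q^4)_\infty(q^{1-2p}\gamma;q^4)_\infty .$$

Their zeros in the disc are $\gamma=q^{2k-1}$ with $k>\frac12$ and $|p|-k\in\{0,1,\dots\}$. These belong to the discrete series $\pi_k^\pm$. At $p=\pm k$, the function $b_p$ has a simple zero at $q^{2k-1}$ and $a_p$ has none.

Also $\Theta_J(q^4\gamma)=\mathrm{const}\cdot\gamma^{-r}\Theta_J(\gamma)$. As in Theorem B, the bound $C_p\le\mu(p+\frac12)$ forces all zeros of $\Theta_J$ to be negative. So $\pi_k^\pm$ has multiplicity $d_{\pm k}$, and the strange series are given by the zeros of $\Theta_J$.

For $r=1$ we have $J=\pm1$. Then $d_p=1$ exactly for $p\in\varepsilon+s+2\mathbb Z$, where $s\in\{0,1\}$ is determined by $J$. At $p=\varepsilon+s$, take $x_1=q^{\varepsilon_2+s-\varepsilon_1}$. Then $\Theta_J=\vartheta_1(1/x_1)$. Its zeros are simple and equal $-q^{2\sigma}$ with $\sigma\in\varepsilon_2-\varepsilon_1+s-\frac12+2\mathbb Z$. ∎

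### The regular summands

For completeness, the same formulas also give the regular products. One has the standard decomposition $\pi_k^\pm\otimes\pi_l^\pm\cong\bigoplus_{j\ge0}\pi^\pm_{k+l+j}$ [KMM].

In every other regular case, $X_p=\{x_0Q^{-j}:j\ge0\}$ with $qx_0=t_a$ for some $a$. Then $C_p$ is a half-line Jacobi matrix exponentially close to the free one. Define $h$ by $h(x_0)=1$ and $h(x/Q)=\sqrt{R(x/q)}\,h(x)$. The equation at $x_0$ becomes $\varphi(Qx_0)=0$, so the Jost function is $\Phi_t(1/(qt_a))\doteq\Pi_a$. By Lemma 3, the product is $\mathcal P$ plus the irreducible representations given by the zeros of $\Pi_a$ in the unit disc.

## References

[BK] I. M. Burban, A. U. Klimyk, Representations of the quantum algebra $U_q(\mathrm{su}_{1,1})$, *J. Phys. A* 26 (1993).

[G04] W. Groenevelt, Bilinear summation formulas from quantum algebra representations, *Ramanujan J.* 8 (2004); arXiv:math/0201272.

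[G06] W. Groenevelt, Wilson function transforms related to Racah coefficients, *Acta Appl. Math.* 91 (2006); arXiv:math/0501511.

[G09] W. Groenevelt, The vector-valued big $q$-Jacobi transform, *Constr. Approx.* 29 (2009); arXiv:math/0612643.

[G11] W. Groenevelt, Quantum analogs of tensor product representations of $\mathfrak{su}(1,1)$, *SIGMA* 7 (2011), 077; arXiv:1104.5101.

[GKK] W. Groenevelt, E. Koelink, J. Kustermans, The dual quantum group for the quantum group analog of the normalizer of $SU(1,1)$ in $SL(2,\mathbb C)$, *IMRN* 2010, 1167–1314.

[Ka] T. Kato, *Perturbation Theory for Linear Operators*, Springer.

[KK] E. Koelink, J. Kustermans, A locally compact quantum group analogue of the normalizer of $SU(1,1)$ in $SL(2,\mathbb C)$, *Comm. Math. Phys.* 233 (2003).

[KM] E. G. Kalnins, W. Miller, A note on tensor products of $q$-algebra representations and orthogonal polynomials, *J. Comput. Appl. Math.* 68 (1996).

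[KMM] E. G. Kalnins, H. L. Manocha, W. Miller, Models of $q$-algebra representations: tensor products of special unitary and oscillator algebras, *J. Math. Phys.* 33 (1992).

[Ko] L. I. Korogodsky, Quantum group $SU(1,1)\rtimes\mathbb Z_2$ and "super-tensor" products, *Comm. Math. Phys.* 163 (1994).

[KS] E. Koelink, J. V. Stokman, The big $q$-Jacobi function transform, *Constr. Approx.* 19 (2003).

[W] S. L. Woronowicz, Unbounded elements affiliated with $C^*$-algebras and non-compact quantum groups, *Comm. Math. Phys.* 136 (1991).
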